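\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Spin Squeezing in a Bose Gas at Any Temperature:\\
The Limit and Its Removal by One Pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin squeezing generated by interactions in a large Bose-Einstein condensate has a thermal limit, known so far to first order in the non-condensed fraction $f$. We obtain this limit to all orders in $f$ for a homogeneous gas at weak coupling and fixed $T/T_c$: $\xi^2_{\min}=f(1-f)^3/(1+5f-f^2-f^3)$. It is not monotonic in temperature and never exceeds $0.054$. In the same regime, one extra spin rotation halfway through the evolution removes the limit. We also find the optimal squeezing for any number of such rotations and for potentials of finite range. The results follow from the many-body Hamiltonian, at every order of perturbation theory if the thermodynamic limit is taken first, and non-perturbatively if it is taken last.
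\end{abstract}

\maketitle

An atomic clock that interrogates $N$ independent atoms resolves a phase to $1/\sqrt N$. Entangling the atoms can multiply this uncertainty by a factor $\xi<1$, the spin squeezing parameter \cite{Wineland}. In a two-component condensate the entanglement comes from elastic interactions, which twist the collective spin $\mathbf S$ \cite{Ueda,Sorensen}, as observed in \cite{Experiments}. If all the atoms share one spatial mode, the best $\xi^2$ falls as $N^{-2/3}$. A real sample also contains a thermal cloud, and the question is how much squeezing this cloud allows.

The answer is known at low temperature. Sinatra, Witkowska, Dornstetter, Li and Castin \cite{Limit} found that the best $\xi^2$ saturates in the thermodynamic limit. Their value approaches the non-condensed fraction $f$ when $k_BT$ is large compared with the mean-field energy $\rho g$. That calculation, its detailed versions \cite{Scaling} and its extension to traps \cite{Trap} are of first order in $f$ and treat free evolution after one pulse. Later work conjectures that squeezing keeps improving with $N$ at finite temperature in easy-plane magnets \cite{Block}. Those models have spin exchange, which is absent between the two components considered in \cite{Limit}. Sequences of twists and rotations are known to improve single-mode squeezing \cite{Pulses}. To our knowledge, neither the thermal limit at finite $f$ nor its dependence on the pulse sequence has been determined. Here we determine both, by taking the interaction to be weak at fixed $T/T_c$, so that $f$ need not be small.

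The physical problem is that of \cite{Limit}. A $\pi/2$ pulse puts every atom of a homogeneous Bose gas in a superposition of two internal states $a$ and $b$. The $a$-$a$ and $b$-$b$ interactions are equal and there is no $a$-$b$ interaction. We allow in addition instantaneous rotations about the mean spin. We first solve the dynamics keeping only forward scattering, and at the end we show in what sense this is exact for the full quantum field.

{\it Model - }
The gas has density $\rho=N/V$ in a three-dimensional periodic box of fixed shape. We keep the plane waves with $|\kk|<K$, where the cut-off $K$ is arbitrary but fixed. The Hamiltonian is $H_0+W$, with
\begin{align}
H_0&=\sum_\kk E_k\,(a_\kk^\dagger a_\kk+b_\kk^\dagger b_\kk),\qquad
E_k=\frac{\hbar^2k^2}{2m},\nonumber\\
W&=\frac{g}{2V}\sum_{c=a,b}\ \sum_{\kk_1+\kk_2=\kk_3+\kk_4}
\!\!\!\! v(\kk_1-\kk_3)\,
c^\dagger_{\kk_1}c^\dagger_{\kk_2}c_{\kk_3}c_{\kk_4}.
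\label{eq:H}
\end{align}
The function $v$ is real, even and continuous, with $v(\oo)=1$. Contact interactions of scattering length $a_s$ correspond to $v\equiv1$ and $g=4\pi\hbar^2a_s/m$. The spin components are $S_x+iS_y=\sum_\kk a^\dagger_\kk b_\kk$ and $S_z=(N_a-N_b)/2$.

Just after the $\pi/2$ pulse, the state is a mixture of Fock states with $n_\kk$ atoms in mode $\kk$ and all spins along $+x$. We assume that, in probability as $N\to\infty$,
\begin{equation}
\frac{n_\oo}{N}\to1-f,\qquad
\frac1N\sum_{\kk\ne\oo}n_\kk\,\delta_\kk\to\nu_T\ \ \text{weakly},
\label{eq:state}
\end{equation}
where $\nu_T$ is an absolutely continuous measure of mass $f$. This implies $\max_{\kk\neq\oo}n_\kk/N\to0$. We write $\nu=(1-f)\delta_\oo+\nu_T$. The ideal gas in the canonical ensemble satisfies (\ref{eq:state}) with the Bose distribution for $\nu_T$ \cite{Ziff}. For $K$ well above the thermal wave number, $f=(T/T_c)^{3/2}$ below $T_c$ and $f=1$ above. All the quantities below are bounded uniformly in the $n_\kk$, so it suffices to consider one sequence of Fock states obeying (\ref{eq:state}).

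The evolution has $J$ stages. In stage $j$ the gas evolves for a time $t_j=\hbar\tau_j/\rho g$ and then receives the pulse $e^{i\alpha_jS_x}$. The $a\leftrightarrow b$ symmetry gives $\langle S_y\rangle=\langle S_z\rangle=0$, and at the end we evaluate
\begin{equation}
\xi^2=N\langle S_z^2\rangle/\langle S_x\rangle^2 .
\label{eq:def}
\end{equation}
The last pulse only selects the measured quadrature, so minimizing over $\alpha_J$ gives the parameter of \cite{Wineland}. The scheme of \cite{Limit} is $J=1$. By weak coupling we mean $g\to0$ at fixed $\rho$, $T$, $\tau_j$ and $\alpha_j$.

{\it Forward-scattering analytics - }
Keep in $W$ the terms with $\kk_3=\kk_1$ or $\kk_4=\kk_1$, as in the spin models of clock shifts \cite{Rey}. Their sum is
\begin{gather}
W_F=\frac{g}{2V}\sum_{c=a,b}\Big[\sum_{\kk,\pp}w(\kk,\pp)\,n_{c\kk}n_{c\pp}-N_c\Big],
\nonumber\\
w(\kk,\pp)=1+v(\kk-\pp)-\delta_{\kk\pp},
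\end{gather}
with $n_{c\kk}=c_\kk^\dagger c_\kk$. Each $n_\kk=n_{a\kk}+n_{b\kk}$ is conserved by $W_F$ and by the pulses. We can therefore label the atoms by $i=1,\dots,N$, with fixed momenta $\kk_i$ and Pauli matrices $\sigma_i^{x,y,z}$. Up to a function of the $n_\kk$, we have $W_F=\rho g\,h$ with
\begin{equation}
h=\frac1{4N}\sum_{i\ne j}w_{ij}\,\sigma_i^z\sigma_j^z,\qquad w_{ij}=w(\kk_i,\kk_j).
\end{equation}
For real bounded weights $u_i$, define $Z[u]=N^{-1/2}\sum_iu_i\sigma_i^z$, and $Y[u]$ likewise with $\sigma_i^y$. Then $[h,Z[u]]=0$ and
\begin{equation}
i[h,Y[u]]=N^{-3/2}\sum_{i\neq j}u_iw_{ij}\sigma_i^x\sigma_j^z=Z[M_Nu]+R[u],
\label{eq:comm}
\end{equation}
where $(M_Nu)_j=N^{-1}\sum_iw_{ji}u_i$ and
\begin{equation*}
R[u]=-N^{-3/2}\sum_j\Big[u_jw_{jj}+\sum_{i\ne j}u_iw_{ij}(1-\sigma_i^x)\Big]\sigma_j^z .
\end{equation*}

We control $R$ through the number of flipped spins, $\NN=\sum_i(1-\sigma_i^x)/2$, following a standard method for mean-field dynamics \cite{Schlein}. In the $\sigma^x$ basis, $h$ changes $\NN$ by $0$ or $\pm2$, and its entries are $O(1/N)$. The operator $R$ changes $\NN$ by $\pm1$, and its entries are $O[(\NN+1)N^{-3/2}]$. The norm of a matrix is at most its largest entry times the geometric mean of the maximal numbers of non-zero entries per row and per column. For the blocks acting on $\NN=q$, this mean is $O[(q+1)N]$ for $h$ and $O[\sqrt{(q+1)N}]$ for $R$. Hence, with constants $C$ independent of $N$,
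\begin{align}
\|h\Psi\|&\le C\|(\NN+1)\Psi\|,\nonumber\\
\|R\Psi\|&\le CN^{-1}\|(\NN+1)^{3/2}\Psi\| .
\label{eq:bounds}
\end{align}
The first bound gives $\frac{d}{d\tau}\langle(\NN+1)^3\rangle\le C\langle(\NN+1)^3\rangle$. The pulses commute with $\NN$, and $\NN=0$ initially. So $\langle(\NN+1)^3\rangle$ stays bounded as $N\to\infty$. It follows that $\langle S_x\rangle=N/2-O(1)$ and that $\|R\Psi\|=O(1/N)$ throughout the sequence.

Integrating (\ref{eq:comm}), a twist of duration $\tau$ thus sends $Y[u]$ to $Y[u]+\tau Z[M_Nu]$, with an error $O(1/N)$ on the state. A pulse sends $Z$ to $Z\cos\alpha-Y\sin\alpha$ and $Y$ to $Z\sin\alpha+Y\cos\alpha$. The final operator $2S_z/\sqrt N=Z[1]$ therefore becomes $Z[P(M_N)1]+Y[Q(M_N)1]$ in the Heisenberg picture. The polynomials $P$ and $Q$ are
\begin{gather}
\big(P(\kappa),\,Q(\kappa)\big)=(1,\,0)\;G_J\cdots G_1,\nonumber\\
G_j=\begin{pmatrix}\cos\alpha_j&-\sin\alpha_j\\ \sin\alpha_j&\cos\alpha_j\end{pmatrix}
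\begin{pmatrix}1&0\\ \tau_j\kappa&1\end{pmatrix}.
\label{eq:PQ}
\end{gather}
In the initial state, $\langle(Z[u]+Y[u'])^2\rangle=N^{-1}\sum_i(u_i^2+u_i'^2)$. By (\ref{eq:state}), $N^{-1}\sum_i(M_N^n1)_i$ tends to $\mu_n=(1,M^n1)$, where $M$ is the self-adjoint operator on $L^2(\nu)$ defined by
\begin{equation}
(Mu)(\kk)=\!\int\![1+v(\kk-\pp)]\,u(\pp)\,d\nu(\pp)-\delta_{\kk\oo}(1-f)\,u(\oo).
\label{eq:M}
\end{equation}
The term $\delta_{\kk\pp}$ of $w$ survives only for the condensate, because the other $n_\kk/N$ vanish. Let $\mu$ be the spectral measure of $M$ in the constant function $1$. It is a probability measure with moments $\mu_n$, and for $N\to\infty$
\begin{equation}
\xi^2=\int\big[P(\kappa)^2+Q(\kappa)^2\big]\,d\mu(\kappa).
\label{eq:master}
\end{equation}
The Taylor coefficients of $4\langle S_z^2\rangle/N$ in the $\tau_j$ also converge to those of (\ref{eq:master}). Indeed, each error term contains a factor $R$ and finitely many other factors acting on a state with $\NN=0$, so it is $O(1/N)$ by (\ref{eq:bounds}). In the same way, the coefficients of $2\langle S_x\rangle/N=1-2\langle\NN\rangle/N$ converge to those of the constant $1$.

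{\it Best squeezing - }
For $J=1$, Eq.~(\ref{eq:master}) reads $\xi^2=1-\mu_1\tau\sin2\alpha+\mu_2\tau^2\sin^2\alpha$. Its minimum over $\alpha$ is
\begin{equation}
\xi^2(\tau)=1-\frac{2\mu_1^2}{\mu_2+\sqrt{\mu_2^2+4\mu_1^2/\tau^2}},
\label{eq:time}
\end{equation}
which decreases with $\tau$ towards
\begin{equation}
\xi_{\min}^2=1-\frac{\mu_1^2}{\mu_2}
=\frac{\overline{\omega^2}-\overline{\omega}^{\,2}}{\overline{\omega^2}},\qquad \omega=M1 .
\label{eq:general}
\end{equation}
The bar is the average over $\nu$. The function $\omega(\kk)$ is the Hartree-Fock energy of an atom in mode $\kk$ before the pulse, in units of $\rho g$. The limit is thus the relative variance of this energy among the atoms. A twisting rate that fluctuates from shot to shot is known to produce a similar floor \cite{Koyluoglu}.

For contact interactions, $\omega=1+f$ in the condensate and $\omega=2$ in the thermal cloud. The factor $2$ is the familiar exchange enhancement \cite{Harber}. Then $\mu_1=1+2f-f^2$ and $\mu_2=1+5f-f^2-f^3$, so that
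\begin{equation}
\boxed{\ \xi_{\min}^2=\frac{f(1-f)^3}{1+5f-f^2-f^3}\ }
\label{eq:best}
\end{equation}
for all $0\le f\le1$. At small $f$ this is $f-8f^2+\dots$, and the first term is the result of \cite{Limit} for $k_BT\gg\rho g$. The bound $\xi^2_{\min}\le f$ found there holds to all orders, but it is far from tight. The limit is about $f/2$ at $f=0.1$, and $f/25$ at $f=0.5$. Near $T_c$ it vanishes as $(1-f)^3/4$, because almost all the atoms then have the same $\omega$.

The derivative of (\ref{eq:best}) vanishes in $0<f<1$ only when $(f^2+6f-1)(f^2-2f-1)=0$. The worst case is therefore $f_*=\sqrt{10}-3\simeq0.162$, or $T\simeq0.30\,T_c$. At every temperature,
\begin{equation}
\xi_{\min}^2\le\frac{80\sqrt{10}-251}{37}\simeq0.0536 ,
\label{eq:cap}
\end{equation}
which is a gain of at least $12.7$~dB.

{\it Additional pulses - }
Each eigenmode of $M$ is twisted at its own rate $\kappa$, and a single readout angle cannot suit them all. Extra pulses can compensate for this spread, as in the control of inhomogeneous ensembles \cite{Khaneja}. We now show that the best squeezing over all $J$-stage sequences is exactly
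\begin{equation}
\inf_{\tau_j,\alpha_j}\xi^2=\Lambda_J\equiv
\min_{\substack{\deg F\le J\\ F(0)=1}}\int F(\kappa)^2\,d\mu(\kappa),
\label{eq:Lambda}
\end{equation}
where $F$ runs over real polynomials. This is the Christoffel function of $\mu$ at the origin \cite{Szego}, and $\Lambda_1$ is (\ref{eq:general}).

For the lower bound, note that $P$ and $Q$ have degree at most $J$. Also $P(0)^2+Q(0)^2=1$, since the product (\ref{eq:PQ}) is a rotation at $\kappa=0$. Therefore $\xi^2\ge[P(0)^2+Q(0)^2]\Lambda_J=\Lambda_J$.

For the converse, write the minimizer as $F=\prod_{j=1}^J(1-\gamma_j\kappa)$. We may take the $\gamma_j$ real, since $|1-\gamma\kappa|\ge|1-\kappa\,{\rm Re}\,\gamma|$ for real $\kappa$. Choose $\tau_j=s^j$ and $\alpha_j=\gamma_j/\tau_j$ with $s$ large, and multiply out (\ref{eq:PQ}) from the left. Suppose that $Q=O(s^{-j-1})$ before the factor $G_j$, as is true for $j=J$. The rotation gives $Q=-\gamma_jP/s^j+O(s^{-j-1})$. The shear then changes $P$ into $(1-\gamma_j\kappa)P+O(1/s)$. By induction, the final polynomials are $P=F+O(1/s)$ and $Q=O(1/s)$, uniformly on the bounded support of $\mu$. This proves (\ref{eq:Lambda}).

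For contact interactions and $0<f<1$, the functions that are constant on the thermal cloud form an invariant plane. On their values in the condensate and in the cloud, $M$ acts as
\begin{equation}
M=\begin{pmatrix}1-f&2f\\2(1-f)&2f\end{pmatrix}.
\end{equation}
So $\mu$ is supported on the two roots $\kappa_\pm$ of $\kappa^2-(1+f)\kappa-d=0$, where $d=2f(1-f)$. Neither root is zero, and hence
\begin{equation}
\Lambda_2=0 .
\end{equation}
One intermediate pulse removes the limit (\ref{eq:best}) at every temperature below $T_c$.

Two stages of equal duration $\tau$ are enough. With $\tan\alpha_j=e_j/\tau$, Eq.~(\ref{eq:PQ}) gives
\begin{align}
\frac{P}{\cos\alpha_1\cos\alpha_2}&=1-(e_1+2e_2)\kappa+e_1e_2\kappa^2-\frac{e_1e_2}{\tau^2},\nonumber\\
\frac{Q}{\cos\alpha_1\cos\alpha_2}&=\frac{e_1e_2\kappa-e_1-e_2}{\tau}.
\end{align}
We choose
\begin{equation}
e_2=\frac{2}{1+f+\sqrt{(1+f)^2+8d}},\qquad e_1=-\frac1{d\,e_2},
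\end{equation}
for which $e_1+2e_2=-(1+f)/d$. The first three terms in $P$ then cancel at both $\kappa_+$ and $\kappa_-$. We evaluate the integral of $Q^2$ using $e_1+e_2+\mu_1/d=\frac12-e_2$ and $\mu_2-\mu_1^2=f(1-f)^3$. The result, valid for all $\tau>0$, is
\begin{equation}
\boxed{\ \xi^2=\frac{\big[(e_2-\frac12)^2+\frac{1-f}{4f}\big]\tau^2+d^{-2}}
{(\tau^2+e_1^2)(\tau^2+e_2^2)}\ }
\label{eq:two}
\end{equation}
It falls to zero as $\tau^{-2}$. For example, at $f=f_*$ and $\tau=10$ the angles are $\alpha_1\simeq-29^\circ$ and $\alpha_2\simeq3.8^\circ$, and $\xi^2\simeq0.011$. This is five times below the best value reachable without the intermediate pulse.

For a potential of finite range, $\mu$ generally has more than two points. The trial polynomials $(1-\kappa^2/\|M\|^2)^n$ show that $\Lambda_J\to\mu(\{0\})$ as $J\to\infty$. This weight is zero for a thermal gas with any repulsive potential, that is, when $v$ is the Fourier transform of a non-negative function. To see this, let $Mu=0$. The integral in (\ref{eq:M}) is continuous in $\kk$ and vanishes $\nu_T$-almost everywhere, so it also vanishes at $\kk=\oo$. Hence $(1-f)u(\oo)=0$. Then $0=(u,Mu)\ge|\int u\,d\nu|^2$, and $u$ is orthogonal to $1$. With enough pulses, no limit remains.

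{\it Squeezing time - }
For one stage, Eq.~(\ref{eq:time}) gives $\xi^2=\xi^2_{\min}+\mu_1^4/(\mu_2^3\tau^2)+O(\tau^{-4})$. At $f=0$ this reduces to the $\tau^{-2}$ approach found in \cite{Limit}.

Going below $\xi^2_{\min}$ takes longer when $f$ is small. The smaller singular value of $G_j$ is $\exp[-{\rm arsinh}(|\kappa|\tau_j/2)]\ge e^{-|\kappa|\tau_j/2}$. Any sequence of total duration $\tau_{\rm tot}=\sum_j\tau_j$ therefore obeys
\begin{equation}
\xi^2\ge\int e^{-|\kappa|\tau_{\rm tot}}\,d\mu(\kappa).
\label{eq:speed}
\end{equation}
For contact interactions and small $f$, the root $\kappa_-\simeq-2f$ has the weight $(\kappa_+-\mu_1)/(\kappa_+-\kappa_-)\simeq f$. The limit $\xi^2\simeq f$ thus resists all these sequences until $\tau_{\rm tot}\sim1/f$, and (\ref{eq:two}) passes below it on this time scale. This is why the effect is missed by an expansion to first order in $f$ at fixed time.

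{\it Full quantum field - }
It remains to justify the replacement of $W$ by $W_F$. Since $H_0$ commutes with $\mathbf S$ and with the initial state, we can use the interaction picture. In the rescaled time $\tau$, each vertex of $W$ carries a factor $1/N$ and a phase $e^{i\Omega\tau/\rho g}$, where
\begin{equation}
\Omega=E_{k_1}+E_{k_2}-E_{k_3}-E_{k_4}
=\frac{\hbar^2}{m}(\kk_1-\kk_3)\cdot(\kk_1-\kk_4).
\label{eq:Omega}
\end{equation}
The coupling $g$ appears only in these phases. We treat both orders of the limits $N\to\infty$ and $g\to0$.

(i) {\sl Thermodynamic limit first.} Let $A$ be $4\langle S_z^2\rangle/N$ or $2\langle S_x\rangle/N$. Let $A_\ell$ be its term of order $\ell$ in $W$, and $A_\ell^F$ the same term computed with $W_F$. We prove that, for every $\ell$,
\begin{equation}
\lim_{g\to0}\ \limsup_{N\to\infty}\ |A_\ell-A_\ell^F|=0 .
\label{eq:termwise}
\end{equation}
The limiting series is then the polynomial (\ref{eq:master}) for the first quantity and the constant $1$ for the second. The proof is diagram by diagram, in the manner of kinetic theory \cite{Spohn}.

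Use the operators $c_{\pm,\kk}=(a_\kk\pm b_\kk)/\sqrt2$. The $-$ modes are initially empty, and the pulses only multiply $c_\pm$ by phases. Expand each of the two Heisenberg operators in $S_z^2$ in nested commutators, and put the product in normal order by Wick's theorem. Each commutator attaches its new vertex by at least one contraction. Moreover, $W$ is even in the $-$ operators and $S_z$ is odd. Each of the two factors thus contains an odd number of them, and the average vanishes unless a contraction joins the two factors. Every contributing diagram is therefore connected by its contraction lines.

The uncontracted operators are all of type $+$. Their average in a Fock state vanishes unless their momenta are equal in pairs. We split the momentum sums according to which of these operators belong to the condensate. We pair those in one fixed way and sum over all pairings of the others. Each pair is drawn as a line of weight $n_\kk$.

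The graph now has $\ell+2$ vertices and $2\ell+2$ lines. Choose a spanning tree made of contraction lines. The $\ell+1$ remaining lines carry independent momenta, and all other momenta are integer linear combinations of them. For $S_x$ there is one vertex and one line fewer, which again leaves $\ell+1$ independent momenta. In both cases the prefactor $N^{-\ell-1}$ gives each independent line a measure of bounded mass, with the limits
\begin{align*}
\text{contraction:}&\quad N^{-1}{\textstyle\sum_\pp}\ \to\ d^3p/(2\pi)^3\rho,\quad|\pp|<K,\\
\text{thermal pair:}&\quad N^{-1}{\textstyle\sum_{\pp\ne\oo}}n_\pp\ \to\ d\nu_T(\pp),\\
\text{condensate pair:}&\quad n_\oo/N\ \to\ 1-f,\quad\pp=\oo .
\end{align*}
The integrand is bounded uniformly in $N$ and $g$. There is no infrared divergence, since each occupation number has its own integration variable. The pairing rule is inexact in two ways: it replaces $n_\oo(n_\oo-1)\cdots$ by a power of $n_\oo$, and it miscounts the cases where two thermal pairs have equal momenta. These errors are $O(1/N)$ and $O(\max_{\kk\neq\oo}n_\kk/N)$, and they vanish as $N\to\infty$.

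The term $A^F_\ell$ has the same diagrams, with the constraint ``$\kk_3=\kk_1$ or $\kk_4=\kk_1$'' at each vertex. Set the condensate momenta to zero. At each vertex, $\kk_1-\kk_3$ and $\kk_1-\kk_4$ are then linear forms in the remaining independent momenta, whose limiting measure is absolutely continuous. There are two cases.

If at every vertex one of the two forms vanishes identically, the constraint always holds. The diagram then contributes equally to $A_\ell$ and $A_\ell^F$.

Otherwise, there is a vertex where neither form vanishes identically. The constraint then confines the momenta to a closed set of zero measure, so the contribution to $A_\ell^F$ vanishes as $N\to\infty$. The contribution to $A_\ell$ is at most a constant times the momentum integral of
\begin{equation}
\Big|\int d^\ell\tau'\,\exp\Big(\frac{i}{\rho g}\sum_{n=1}^\ell\Omega_n\tau_n'\Big)\Big| ,
\label{eq:RL}
\end{equation}
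where the vertex times $\tau'_n$ run over a fixed bounded domain. This function of the momenta is bounded and continuous, so its integral converges as $N\to\infty$. By (\ref{eq:Omega}), one of the $\Omega_n$ is a non-zero polynomial, hence non-zero almost everywhere. The Riemann-Lebesgue lemma shows that (\ref{eq:RL}) tends to zero almost everywhere as $g\to0$. Dominated convergence, and the finite number of diagrams at order $\ell$, give (\ref{eq:termwise}).

(ii) {\sl Weak coupling first.} At fixed $N$ the Hilbert space has finite dimension, and the Dyson series converges uniformly in $g$. As $g\to0$, the Riemann-Lebesgue lemma leaves only the vertices with $\Omega=0$. Take a box for which the six scalar products of the reciprocal basis vectors are rationally independent, as holds for almost every parallelepiped. Let $x_i$ and $y_i$ be the integer coordinates of $\kk_1-\kk_3$ and $\kk_1-\kk_4$. Then $\Omega=0$ requires $x_iy_j+x_jy_i=0$ for all $i,j$, which forces $x=0$ or $y=0$. The exact dynamics thus converges to that of $W_F$, and
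\begin{equation}
\lim_{N\to\infty}\ \lim_{g\to0}\ \xi^2=\int(P^2+Q^2)\,d\mu
\end{equation}
holds non-perturbatively. Here the gas may start in its interacting thermal state, which tends to the ideal one at fixed $N$.

These statements have the following limitations. In (i) we do not bound the remainder of the series uniformly in $N$. With the thermodynamic limit taken first, our formulas are thus results of all-order perturbation theory, not non-perturbative theorems. Also, (i) takes the interaction to be switched on at the first pulse \cite{note}. Finally, we have no bounds on the corrections at non-zero $g$, only the following estimates. Modes with $E_k\lesssim\rho g$ are phonons, and they hold a part $\sim(\rho g/k_BT)^{1/2}$ of the thermal cloud. Collisions set in at $\tau\sim\lambda/a_s$, where $\lambda$ is the thermal de Broglie wavelength. Both effects disappear when $\rho a_s^3\to0$ at fixed $T/T_c$, but at fixed $g$ they should leave a small residual limit. Since $f\sim1/\rho\lambda^3$, the time $1/f$ required by (\ref{eq:speed}) precedes the collisions whenever $k_BT\gg\rho g$. For $k_BT\lesssim\rho g$, the formula of \cite{Limit} remains the one to use. The two regimes overlap for $\rho g\ll k_BT\ll k_BT_c$, where both give $\xi^2_{\min}\simeq f$.

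In conclusion, the thermal limit to spin squeezing in a weakly interacting homogeneous Bose gas is the relative variance of the interaction energy per atom. It follows the non-condensed fraction only at low temperature, peaks at $0.054$ near $0.3\,T_c$, and vanishes at $T_c$ to leading order in the coupling. It arises because the two spin modes formed by the condensate and the cloud are twisted at different rates. One intermediate rotation aligns their squeezed quadratures and removes it.

\begin{thebibliography}{99}
\bibitem{Wineland} D.J. Wineland, J.J. Bollinger, W.M. Itano, and D.J. Heinzen, Phys. Rev. A {\bf 50}, 67 (1994).
\bibitem{Ueda} M. Kitagawa and M. Ueda, Phys. Rev. A {\bf 47}, 5138 (1993).
\bibitem{Sorensen} A. S{\o}rensen, L.-M. Duan, J.I. Cirac, and P. Zoller, Nature {\bf 409}, 63 (2001).
\bibitem{Experiments} C. Gross {\it et al.}, Nature {\bf 464}, 1165 (2010); M.F. Riedel {\it et al.}, Nature {\bf 464}, 1170 (2010).
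\bibitem{Limit} A. Sinatra, E. Witkowska, J.-C. Dornstetter, Yun Li, and Y. Castin, Phys. Rev. Lett. {\bf 107}, 060404 (2011), arXiv:1104.1871.
\bibitem{Scaling} A. Sinatra, E. Witkowska, and Y. Castin, arXiv:1112.3795; A. Sinatra, J.-C. Dornstetter, and Y. Castin, arXiv:1109.2401.
\bibitem{Trap} A. Sinatra, Y. Castin, and E. Witkowska, arXiv:1303.0299.
\bibitem{Block} M. Block {\it et al.}, Nat. Phys. {\bf 20}, 1575 (2024), arXiv:2301.09636.
\bibitem{Pulses} Y.C. Liu, Z.F. Xu, G.R. Jin, and L. You, Phys. Rev. Lett. {\bf 107}, 013601 (2011); S.C. Carrasco {\it et al.}, arXiv:2201.01744.
\bibitem{Ziff} R.M. Ziff, G.E. Uhlenbeck, and M. Kac, Phys. Rep. {\bf 32}, 169 (1977).
\bibitem{Rey} A.M. Rey {\it et al.}, Ann. Phys. (N.Y.) {\bf 340}, 311 (2014).
\bibitem{Schlein} I. Rodnianski and B. Schlein, Commun. Math. Phys. {\bf 291}, 31 (2009).
\bibitem{Koyluoglu} N.U. Koyluoglu {\it et al.}, arXiv:2506.16973.
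\bibitem{Harber} D.M. Harber, H.J. Lewandowski, J.M. McGuirk, and E.A. Cornell, Phys. Rev. A {\bf 66}, 053616 (2002).
\bibitem{Khaneja} J.-S. Li and N. Khaneja, Phys. Rev. A {\bf 73}, 030302(R) (2006).
\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials} (American Mathematical Society, 1939).
\bibitem{Spohn} J. Lukkarinen and H. Spohn, arXiv:0807.5072.
\bibitem{note} Before the pairing step, $A_\ell$ is a finite sum of terms $N^{-r}\sum B\,\langle c^\dagger_{+,\kk_1}\cdots c^\dagger_{+,\kk_r}c_{+,\pp_1}\cdots c_{+,\pp_r}\rangle$, with kernels $B$ bounded uniformly in $N$ and $g$. The conclusion of (i) therefore extends to any initial state whose correlation functions approach the ideal ones in the norm $N^{-r}\sum|\cdot|$, for each $r$, in the same double limit. We expect this of the interacting thermal state but have not proved it.
\end{thebibliography}
\end{document}
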